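\documentclass[aps,pre,onecolumn,centertags]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Random telegraph processes with prescribed power spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which pair correlation functions can be generated by a two-state (telegraph) process whose switching rates depend on its past. For additive memory, the power spectrum is obtained for an arbitrary memory function. It has neither jumps nor zeros and never falls below one quarter of the Lorentzian. We then introduce a non-additive memory whose response time adapts to the history, and derive an exact relation between this memory and the spectrum. The relation gives an ergodic process with exactly any prescribed, almost everywhere continuous spectrum whose ratio to the Lorentzian has a small integrated excess over unity and stays above an explicit floor. At low frequencies the floor is $\exp(-\sqrt{\omega_0/|\omega|})$, with $\omega_0$ proportional to the switching rate. We prove that, apart from the value of $\omega_0$, no two-state process with bounded switching rates can do better. As applications, we obtain a necessary and sufficient condition for a monotone spectral zero at the origin to be realizable, and determine the largest depth of a step-wise spectrum up to a constant in the exponent.
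\end{abstract}

\maketitle

\section{Introduction}

Transport through a weakly disordered one-dimensional medium is controlled by the power spectrum of the disorder. A step in this spectrum separates nearly transparent frequencies from strongly reflected ones~\cite{IKM}. A zero at the origin, known as hyperuniformity, suppresses large-scale fluctuations~\cite{Torquato}. Many media and signals are built from two components only, so one would like to produce such spectra with a random process that takes two values. Processes of this kind are called telegraph, or dichotomous.

Not every positive definite function is the correlator of a two-state process. The admissible functions are characterized by infinite systems of inequalities~\cite{McMillan,Galerne,Emery}, which are hard to verify for a given function. In discrete time, Borichev, Sodin and Weiss~\cite{BSW} proved that a spectral gap, or a zero of the form $\exp(-B/|\omega|)$ with large $B$, forces the realizations to be periodic.

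Several constructive methods are known. Step-wise spectra have been studied by means of additive Markov chains~\cite{Izrailev} and of the sign of a Gaussian sequence~\cite{Signum}. Two-phase media with target spectra are produced by numerical optimization~\cite{Chen}. Recent rigorous constructions give random measures with spectral zeros of arbitrarily high order~\cite{LR,Lotz}. Their aim is the decay of the spectrum near the origin, rather than its exact form at all frequencies.

The closest work to ours is that of Apostolov \emph{et al.}~\cite{Source}. They added to the switching rates of the telegraph process a term linear in its history, derived an integro-differential equation for the correlator, and solved it for two memory functions. They also proposed this equation as a means of generating a process with an arbitrary prescribed correlator. As shown below, the linear term cannot produce either a step or a zero.

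In this paper, we solve the inverse problem for a class of spectra that includes steps, power-law singularities and zeros of infinite order. The prescribed correlator is reproduced exactly at all times, by an ergodic process whose rates are bounded and strictly positive. We also find the limit of all processes with bounded rates. In particular, a zero of the form $\exp(-|\omega|^{-\nu})$ is possible if and only if $\nu\le1/2$.

The construction uses noise shaping, that is, feeding the switching noise back through a filter. This idea comes from one-bit quantization~\cite{DD,Gunturk}. With random switching, a rare long interval without switches can overload the filter and make a rate negative. We prevent this by letting the response time of the filter depend on the history, in a way that keeps the spectrum exactly computable.

Section~\ref{General} contains the definitions, the solution of the additive model, the two main theorems and the construction. Section~\ref{Special} applies the theorems to two families of spectra, and Section~\ref{Conclusion} lists the remaining questions. The estimates are proved in the Appendices.

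\section{Telegraph process with non-additive memory as a generalization of the additive one}\label{General}

Let $x_t\in\{0,1\}$ be a stationary right-continuous process with the transition probabilities
\begin{subequations}\label{rates}
\begin{align}
P(x_{t+dt}=1|x_t=0;\,x_{t'<t})&=(\mu+U_t)\,dt,\\
P(x_{t+dt}=0|x_t=1;\,x_{t'<t})&=(\lambda-U_t)\,dt .
\end{align}
\end{subequations}
Here $\lambda,\mu>0$, and the \emph{memory term} $U_t\in[-\mu,\lambda]$ is a functional of the past with zero mean. The precise meaning of Eqs.~\eqref{rates} is that $dJ_t-c_t\,dt$ is a martingale increment~\cite{Bremaud}, where $J_t$ counts the switches and $c_t=(\mu+U_t)(1-x_t)+(\lambda-U_t)x_t$ is the conditional switching rate.

Put $2\gamma=\lambda+\mu$ and $\bar x=\mu/2\gamma$. Since $dx_t=(1-2x_{t-})\,dJ_t$, the process obeys the exact Langevin equation
\begin{equation}\label{Langevin}
dx_t=\big[-2\gamma(x_t-\bar x)+U_t\big]dt+dM_t,\qquad dM_t=(1-2x_{t-})(dJ_t-c_t\,dt).
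\end{equation}
The martingale $M$ has conditional variance $c_t\,dt$. Hence $dM/dt$ is a white noise whose intensity is the mean switching rate $n=\E c_t$, and $\E x_t=\bar x$.

We write the correlation function and the power spectrum as
\begin{equation}\label{spectrum}
K(t)=\E(x_tx_0)-\bar x^2=\int_{-\infty}^\infty S(\omega)e^{i\omega t}\frac{d\omega}{2\pi},
\qquad S(\omega)=\frac{\sigma^2\,\Phi(\omega)}{\omega^2+4\gamma^2}.
\end{equation}
We call $\Phi$ the \emph{profile}. The constant $\sigma^2$ is fixed by $K(0)=\bar x(1-\bar x)$. The memoryless process has $\Phi=1$.

The additive model of Ref.~\cite{Source} corresponds to $U_t=\int_0^\infty\alpha(\tau)(x_{t-\tau}-\bar x)\,d\tau$, where $\alpha$ is absolutely integrable and may contain delta functions at $\tau>0$. In this case Eq.~\eqref{Langevin} says that a linear filter turns $x-\bar x$ into white noise. Therefore
\begin{equation}\label{additive}
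S(\omega)=\frac{n}{|D(\omega)|^2},\qquad D(\omega)=i\omega+2\gamma-\int_0^\infty\alpha(\tau)e^{-i\omega\tau}d\tau ,
\end{equation}
wherever $D\ne0$. This is the formula familiar from linear stochastic delay equations~\cite{GK}. As the history varies, $U_t$ spans an interval of length $\int|\alpha|$, so the rates can be non-negative for all histories only if $\int|\alpha|\le2\gamma$. When the inequality is strict, as in both examples of Ref.~\cite{Source}, $D$ has no real zeros, and Eqs.~\eqref{spectrum} and~\eqref{additive} give $K(t)$ for an arbitrary memory function.

Equation~\eqref{additive} also shows the limits of additive memory. The function $1/S$ is continuous, so $S$ has no jumps and no zeros. Moreover, $|D|\le2|i\omega+2\gamma|$ gives
\begin{equation}\label{quarter}
\Phi(\omega)\ge1/4 .
\end{equation}
Our main results remove these restrictions and identify the one that remains. Throughout, $C$ denotes positive absolute constants, whose values may change.

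\medskip
\noindent\textbf{Theorem 1.} \emph{Let $0<\rho<\min(\lambda,\mu)$. There is $\kappa>0$, depending only on $\rho/\gamma$, with the following property. Put $\omega_0=\kappa\gamma$, and let $\Phi\ge0$ be even, continuous at almost every point, and such that}
\begin{equation}\label{floor}
\Phi(\omega)\ge\exp\Big[-\frac1{|\omega/\omega_0|^{1/2}+(\omega/\omega_0)^2}\Big]\quad(\omega\ne0),
\qquad \int_{-\infty}^\infty\max(\Phi-1,0)\,d\omega\le\omega_0 .
\end{equation}
\emph{Then there is a stationary ergodic process~\eqref{rates} with $|U_t|\le\rho$ whose spectrum is exactly~\eqref{spectrum}.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $x_t\in\{0,1\}$ be any stationary process whose conditional switching rate is at most $\Gamma$. Let $W(\Omega)$ be the part of its variance $K(0)$ carried by the frequencies $|\omega|\le\Omega$. Then}
\begin{equation}\label{lower}
W(\Omega)\ge C^{-1}K(0)\exp\big(-25\sqrt{\Gamma/\Omega}\,\big),\qquad 0<\Omega\le\Gamma .
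\end{equation}

Theorem~2 applies to every process~\eqref{rates} with $\Gamma=2\gamma$. It is proved in Appendix~\ref{AppLower}. We prove Theorem~1 in three steps, choosing the unit of time so that $2\gamma=1$.

\medskip
\textbf{1. Response time and memory function.} Let $\varepsilon(a)=\pm1$, $a\in\mathbb R$, be a stationary memoryless telegraph process with unit switching rate. Averages over this reference process are denoted by $\langle\cdot\rangle$. Put
\[
X(a)=\int_0^a\varepsilon(a')\,da',\qquad m(a)=-\tfrac12\varepsilon(a)-X(a).
\]
For a parameter $0<\eta\le1/20$, to be fixed below, define the \emph{response time} $L(a)>0$ by
\begin{equation}\label{L}
y(a)=\frac1\eta\Big\{1+\sup_{s\ge0}\big[|X(a)-X(a-s)|-\eta s\big]\Big\},\qquad
L(a)^2=\sup_{s\ge0}\big[y(a-s)^2-s\big].
\end{equation}
It depends only on the past of $\varepsilon$. It grows quickly during a large fluctuation and relaxes slowly afterwards.

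For each $\ell\ge1$, define the \emph{memory function} $\psi(\tau,\ell)$ through its Laplace transform,
\begin{equation}\label{G}
1+\int_0^\infty\psi(\tau,\ell)e^{-p\tau}d\tau=G(p,\ell)
\equiv\Big(\frac{\ell p}{1+\ell p}\Big)^8\exp\Big(-\int_0^{1/\ell}\frac{ds}{p+s^2}\Big).
\end{equation}
In Appendix~\ref{AppKernel} we show that
\begin{equation}\label{envelope}
|\psi|+\ell|\partial_\tau\psi|+\ell|\partial_\ell\psi|\le\frac{C\ell^2}{(\ell+\tau)^3}.
\end{equation}
We also show there that the even continuous function $N(\omega)=\langle|G(i\omega,L)|^2\rangle$ satisfies
\begin{equation}\label{N}
N(\omega)\le\exp\Big(-\frac{b}{|\omega|^{1/2}+\omega^2}\Big),\qquad
\int_{-\infty}^\infty(1-N)\,d\omega\le10\pi\eta ,
\end{equation}
where $b>0$ depends only on $\eta$.

\medskip
\textbf{2. Equations of the process.} Set $\omega_0=\min(\eta,b^2)$ and let $\Phi$ satisfy~\eqref{floor}. Since $\omega_0\le1$, the first bound in~\eqref{N} gives $\Phi\ge N$. The second gives $\int\Phi(1+\omega^2)^{-1}d\omega\ge\pi/2$, and so $\sigma^2\le1$. Thus the function
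\begin{equation}\label{Sv}
S_v(\omega)=\sigma^2\,[\Phi(\omega)-N(\omega)]
\end{equation}
is non-negative, and its integral is at most $C\eta$. In Appendix~\ref{AppBound} we construct a continuous stationary ergodic noise $v_t$ with zero mean, spectrum $S_v$ and $|v_t|\le C\sqrt\eta$.

We now run the reference process on a random clock $\Lambda_t$, with $\Lambda_0=0$:
\begin{subequations}\label{system}
\begin{align}
x_t&=\tfrac12[1-\varepsilon(\Lambda_t)],\qquad M_t=m(\Lambda_t),\qquad \ell_t=L(\Lambda_t),\\
d\Lambda_t/dt&=c_t=(\mu+u_t)(1-x_t)+(\lambda-u_t)x_t,\label{clock}\\
u_t&=v_t+\int_{-\infty}^t\psi(t-r,\ell_r)\,dM_r .\label{u}
\end{align}
\end{subequations}
The definition of $m$ gives $dM_t=dx_t-(1-2x_t)c_t\,dt$. This is Eq.~\eqref{Langevin} with $u$ in place of $U$.

The purpose of the response time is the following bound, proved in Appendix~\ref{AppBound}. For every trajectory on which $L$ is finite, every clock with $0<d\Lambda/dt\le1$ and all $t_1<t$,
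\begin{equation}\label{pathwise}
\Big|\int_{t_1}^t\psi(t-r,\ell_r)\,dM_r\Big|\le C\sqrt\eta .
\end{equation}
We can therefore fix $\eta$, depending only on $\rho$, so that $|u_t|\le\rho$. The rate then stays between $c_*=\min(\lambda,\mu)-\rho>0$ and $1$.

In Appendix~\ref{AppExist} we show that Eqs.~\eqref{system} have a stationary ergodic solution with two properties. First, $c_t$ is the switching rate conditioned on the past of all the variables and on the whole trajectory of $v$. Second, for every bounded measurable function $\varphi$,
\begin{equation}\label{Palm}
\E[c_t\,\varphi(\ell_t)]=n\,\langle\varphi(L)\rangle,\qquad n=\E c_t .
\end{equation}
Because the response time is defined on the clock $\Lambda$, the average $\langle\varphi(L)\rangle$ is affected neither by the feedback nor by $v$. This is what makes the model exactly solvable.

\medskip
\textbf{3. Relation between memory and spectrum.} Solving the linear equation~\eqref{Langevin} with the term~\eqref{u}, we get
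\begin{equation}\label{MA}
x_t-\bar x=\int_{-\infty}^te^{-(t-r)}v_r\,dr+\int_{-\infty}^tk(t-r,\ell_r)\,dM_r .
\end{equation}
Here $k(\tau,\ell)=e^{-\tau}+\int_0^\tau e^{s-\tau}\psi(s,\ell)\,ds$ for $\tau\ge0$, and $k=0$ for $\tau<0$. The Fourier transform of $k$ is $G(i\omega,\ell)/(1+i\omega)$. By~\eqref{envelope}, both $|\psi|$ and $|k|$ are at most $C/(1+\tau)$, so the stochastic integrals converge in mean square.

The second term in~\eqref{MA} has zero mean given $v$. Hence $\E x_t=\bar x$ and the two terms are uncorrelated. By the It\^o isometry and Eq.~\eqref{Palm}, the covariance of the second term at times $t$ and $t'$ is
\[
\int\E\big[c_r\,k(t-r,\ell_r)\,k(t'-r,\ell_r)\big]dr
=n\Big\langle\int k(t-r,L)\,k(t'-r,L)\,dr\Big\rangle .
\]
Taking the Fourier transform, we obtain the exact relation
\begin{equation}\label{main}
S(\omega)=\frac{n\,\langle|G(i\omega,L)|^2\rangle+S_v(\omega)}{1+\omega^2}
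=\frac{\sigma^2\Phi(\omega)+(n-\sigma^2)N(\omega)}{1+\omega^2}.
\end{equation}

It remains to find $n$. Since $x_t\in\{0,1\}$, its variance is $\bar x(1-\bar x)$. By the definition of $\sigma^2$, the term with $\Phi$ in~\eqref{main} already accounts for this variance. As $N(\omega)>0$ for $\omega\ne0$, it follows that $n=\sigma^2$. The spectrum is therefore exactly the prescribed one.

Finally, the switching rate conditioned on a smaller history is the conditional mean of the original rate~\cite{Bremaud}. So $x_t$ satisfies Eqs.~\eqref{rates} with $U_t=\E(u_t|x_{t'<t})$. This term has zero mean, and $|U_t|\le\rho$. Theorem~1 is proved, with $\kappa=2\min(\eta,b^2)$.

\section{Special cases for spectrum}\label{Special}

We return to arbitrary units and consider two families of profiles for which Theorems~1 and~2 match.

\subsection{Zero or singularity at the origin}

Fix an even, locally integrable, almost everywhere continuous profile with $\Phi=1+O(\omega^{-2})$ at infinity. Assume that it is monotone on some interval $(0,\delta)$ and bounded away from zero outside each neighborhood of the origin.

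\medskip
\noindent\textbf{Corollary.} \emph{The following statements are equivalent.}

(i) \emph{For some constant $A$, one has $\Phi(\omega)\ge\exp(-A|\omega|^{-1/2})$ for all small $\omega\ne0$.}

(ii) \emph{For each $\bar x\in(0,1)$ and all sufficiently large $\gamma$, the spectrum~\eqref{spectrum} is generated by an ergodic process~\eqref{rates}.}

(iii) \emph{For some $\bar x\in(0,1)$ and $\gamma>0$, it is the spectrum of a stationary two-state process with bounded conditional switching rate.}

\medskip
Suppose that (i) holds. After increasing $A$, we have $-\ln\Phi\le A/(|\omega|^{1/2}+\omega^2)$ for all $\omega\ne0$. Conditions~\eqref{floor} then hold once $\omega_0$ exceeds $1$, $A^2$ and $\int\max(\Phi-1,0)\,d\omega$. Take $\rho=\min(\lambda,\mu)/2$. For fixed $\bar x$ the constant $\kappa$ is fixed, so $\omega_0=\kappa\gamma$ tends to infinity with $\gamma$, and Theorem~1 gives (ii). Clearly (ii) implies (iii).

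Now assume (iii). If $\Phi$ is non-increasing on $(0,\delta)$, then (i) is immediate. If it is non-decreasing, then $W(\Omega)\le\sigma^2\Omega\,\Phi(\Omega)/(4\pi\gamma^2)$ for $\Omega<\delta$, and (i) follows from~\eqref{lower}. This proves the Corollary.

Thus every power law $\Phi\sim|\omega|^a$ with $a>-1$ is realized exactly. This covers flicker noise ($a<0$) and hyperuniformity of any order ($a>0$). A zero $\Phi\sim\exp(-|\omega|^{-\nu})$ is realized if and only if $\nu\le1/2$. For $1/2<\nu<1$ the integral of $\ln\Phi$ converges, so the classical Paley--Wiener condition for a causal representation does not detect this obstruction.

The exponent $1/2$ has a simple interpretation. An interval of length $\ell$ without switches has probability at least $e^{-\Gamma\ell}$. The argument of Appendix~\ref{AppLower} shows that no later behavior can cancel its contribution to the band $|\omega|\le\Omega$ to an accuracy better than about $\exp(-C/\Omega\ell)$. The two exponents are comparable at $\ell\sim(\Gamma\Omega)^{-1/2}$.

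\subsection{Step-wise spectrum}

Let
\begin{equation}
\Phi(\omega)=h\quad\text{for }|\omega|<\Omega,\qquad \Phi(\omega)=1\quad\text{for }|\omega|\ge\Omega,
\end{equation}
with $0\le h\le1$. For given $\lambda$ and $\mu$, let $h_{\min}$ be the infimum of the values of $h$ generated by processes~\eqref{rates}. Take $\rho=\min(\lambda,\mu)/2$ and $\Omega\le\kappa\gamma$.

Inside the band, the floor in~\eqref{floor} is at most $\exp(-\frac12\sqrt{\kappa\gamma/\Omega})$. On the other hand, the normalization gives $\sigma^2\le8\gamma K(0)$, so that $W(\Omega)\le2hK(0)$. Theorems~1 and~2 yield
\begin{equation}\label{depth}
C^{-1}\exp\big(-25\sqrt{2\gamma/\Omega}\,\big)\le h_{\min}\le\exp\big(-\tfrac12\sqrt{\kappa\gamma/\Omega}\,\big).
\end{equation}
Hence, at fixed $\bar x$, the quantity $\ln(1/h_{\min})$ is of the exact order $\sqrt{\gamma/\Omega}$ as $\gamma/\Omega\to\infty$. By Theorem~1, the same depth is available for any symmetric finite set of windows inside $|\omega|<\Omega$. Additive memory produces no step at all, and by~\eqref{quarter} even a smooth dip is limited to a factor of four.

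\section{Conclusion}\label{Conclusion}

We have constructed telegraph processes with a memory whose response time depends on the history, and obtained the exact relation~\eqref{main} for their spectrum. It solves the inverse problem for all profiles covered by Theorem~1, at any mean value and with an arbitrarily small memory term, at the price of a smaller $\omega_0$. The bound~\eqref{lower} shows that the low-frequency floor has the best possible form for bounded switching rates.

Several questions remain open. The constants in the two exponents of~\eqref{depth} do not match, and we have not tried to optimize them. We have proved the existence of an ergodic solution of Eqs.~\eqref{system}, but not its uniqueness or mixing. Theorem~1 does not cover exact zeros at non-zero frequencies, or spectra that differ strongly from the Lorentzian over a band of width comparable to $\gamma$.

\appendix

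\section{Properties of the response time and the memory function}\label{AppKernel}

\textbf{Distribution of $L$.} The function $(1+\eta\varepsilon/2)\exp(\eta X-\eta^2a)$ is a positive supermartingale for $a\ge0$, with initial mean one. Indeed, its drift divided by the exponential factor is
\[
-\eta\varepsilon+(\eta\varepsilon-\eta^2)(1+\eta\varepsilon/2)=-\tfrac12\eta^2(1+\eta\varepsilon)\le0 .
\]
The maximal inequality gives $P\{\sup_{a\ge0}[X(a)-\eta a]>R\}\le2e^{-\eta R}$. The reference process is invariant under sign change and time reversal, so
\[
P\{y(a)>z\}\le4e^{\eta}e^{-\eta^2z}.
\]
The function $y$ is Lipschitz with constant $2/\eta$. If $L(0)>z$, then $y(-s)^2>z^2+s$ for some $s\ge0$. For the integer part $j$ of $s$, this gives $y(-j)>(z+\sqrt j)/2-2/\eta$. Summing over $j$, we find $P\{L>z\}\le C_\eta e^{-\eta^2z/2}$ with a finite $C_\eta$. Thus $L$ is almost surely finite, and
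\begin{equation}\label{moment}
\langle e^{\beta L}\rangle<\infty,\qquad\beta=\eta^2/4 .
\end{equation}
As a shift-covariant functional of $\varepsilon$, the process $L$ is stationary and ergodic.

\textbf{Trajectories of $L$.} We have $L\ge y\ge1/\eta$. For $a'>a$, definition~\eqref{L} gives
\[
L(a')^2\ge L(a)^2-(a'-a),\qquad
L(a')\le\max\big\{L(a),\max_{[a,a']}y\big\}\le L(a)+\frac2\eta(a'-a).
\]
It also gives $|m(a')-m(a)|\le1+|X(a')-X(a)|\le\eta(a'-a)+\eta L(a')$. Consequently, for any clock with $0<d\Lambda/dt\le1$, the function $\ell_r$ is Lipschitz and
\begin{equation}\label{paths}
\ell_r\ge\frac1\eta,\qquad-\frac1{2\ell_r}\le\dot\ell_r\le\frac2\eta,\qquad
|M_r-M_{r'}|\le\eta(r-r')+\eta\ell_r\quad(r'<r).
\end{equation}

\textbf{Proof of Eq.~\eqref{envelope}.} Put $z=\ell p$. Then
\[
G=\Big(\frac z{1+z}\Big)^8e^{-q},\qquad q=\int_0^1\frac{ds}{z+s^2/\ell}.
\]
For $\mathrm{Re}\,z\ge0$ we have $\mathrm{Re}\,q\ge0$ and $|\partial_z^jq|\le j!\,|z|^{-j-1}$. At infinity, $G=1-9/z+O(z^{-2})$. Consider the three functions
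\[
H_1=G-1,\qquad H_2=z(G-1)+9,\qquad
H_3=\ell\,\partial_\ell G\big|_p=G\Big(\frac8{1+z}+\frac1{z+1/\ell}\Big).
\]
In the half-disk $\mathrm{Re}\,z\ge0$, $|z|\le2$, each differentiation of $G$ in $z$ costs at most a factor $C|z|^{-2}$. The bracket in $H_3$ costs $C|z|^{-1}$. Owing to the factor $z^8$, the functions $H_i$ and their first three derivatives are continuous and bounded there, uniformly in $\ell\ge1$. For $|z|>1$, the $H_i$ are analytic and vanish at infinity, and they are uniformly bounded for $|z|\ge3/2$. Hence
\[
H_i=\frac{b_i}{1+z}+R_i(z),\qquad|b_i|\le C,\qquad
|\partial_z^jR_i|\le\frac C{(1+|z|)^2}\quad(0\le j\le3,\ \mathrm{Re}\,z\ge0).
\]
We invert the transform of $R_i$ along the imaginary axis. The result is continuous, and it vanishes for negative argument by Cauchy's theorem. Three integrations by parts then show that $H_i$ is the Laplace transform of a real function $h_i(s,\ell)$, continuous for $s\ge0$, with $|h_i|\le C(1+s)^{-3}$. Also $h_1(0,\ell)=b_1=-9$. Comparing Laplace transforms, we see that $\psi$, $\ell\partial_\tau\psi$ and $\ell\partial_\ell\psi$ equal $\ell^{-1}h_i(\tau/\ell,\ell)$ for $i=1,2,3$, respectively. This proves~\eqref{envelope}.

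\textbf{Proof of Eq.~\eqref{N}.} On the imaginary axis,
\[
|G(i\omega,\ell)|^2=\Big(1-\frac1{1+\ell^2\omega^2}\Big)^8e^{-2Q},\qquad
Q=\int_0^{1/\ell}\frac{s^2\,ds}{\omega^2+s^4}.
\]
This function is continuous in $\omega$ and at most one, so $N$ is continuous. Moreover,
\begin{equation}\label{twosided}
\frac1{1+\ell^2\omega^2}\le1-|G|^2\le\frac8{1+\ell^2\omega^2}+2Q .
\end{equation}
The integral of the right-hand side over $\omega$ is $10\pi/\ell$. Since $L\ge1/\eta$, the second bound in~\eqref{N} follows.

Extended to $0<s<\infty$, the integral defining $Q$ equals $\pi(8|\omega|)^{-1/2}\ge|\omega|^{-1/2}$. The added part is at most $\ell$. Thus $Q\ge\max(0,|\omega|^{-1/2}-\ell)$, and so $2Q\ge\beta(|\omega|^{-1/2}-\ell)$. Together with~\eqref{twosided}, this gives
\[
N(\omega)\le\langle e^{\beta L}\rangle\exp(-\beta|\omega|^{-1/2}),\qquad
N(\omega)\le1-\frac{\langle L^{-2}\rangle}{1+\omega^2}.
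\]
The prefactor is finite by~\eqref{moment}. Using the first estimate for sufficiently small $|\omega|$ and the second elsewhere, we obtain the first bound in~\eqref{N}.

\section{Bounds for the two parts of the memory term~\eqref{u}}\label{AppBound}

\textbf{Proof of Eq.~\eqref{pathwise}.} Put $\tau=t-r$ and $w(r)=\psi(\tau,\ell_r)$. This function is Lipschitz, and
\[
w=\int_0^\infty\big(\mathbf 1_{\{w>h\}}-\mathbf 1_{\{w<-h\}}\big)\,dh .
\]
Each level set is a union of subintervals of $(t_1,t]$. The right end $r$ of such an interval is either $t$ or a point where $|w|=h$. By~\eqref{paths}, the modulus of the increment of $M$ over the interval is at most $\eta$ times its length plus $\eta\ell_r$. We sum over the intervals and integrate over $h$, using the change of variables $\int_0^\infty dh\sum_{r:|w(r)|=h}\ell_r=\int\ell_r|\dot w|\,dr$. With~\eqref{envelope}, this gives
\begin{equation}\label{layers}
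\Big|\int_{t_1}^tw\,dM\Big|\le\eta\,\ell_t|w(t)|+\eta\int_{t_1}^t\big(|w|+\ell|\dot w|\big)dr
\le C\eta\Big[1+\int_{t_1}^t\frac{\zeta^2(1+|\dot\ell|)}{\ell+\tau}\,dr\Big],
\end{equation}
where $\zeta=\ell/(\ell+\tau)\in(0,1]$.

To estimate the last integral, multiply the identity $\dot\zeta=[(1-\zeta)\dot\ell+\zeta]/(\ell+\tau)$ by $\zeta/\sqrt{1-\zeta}$ and integrate over $r$. By~\eqref{paths}, $|\dot\ell|\le\dot\ell+1/\ell$. Therefore
\begin{equation}\label{sweep}
\int_{t_1}^t\Big[\zeta\sqrt{1-\zeta}\,|\dot\ell|+\frac{\zeta^2}{\sqrt{1-\zeta}}\Big]\frac{dr}{\ell+\tau}
\le\int_0^1\frac{\zeta\,d\zeta}{\sqrt{1-\zeta}}+\int_0^\infty\frac{d\tau}{(1+\tau)^2}=\frac73 .
\end{equation}
The square bracket in~\eqref{sweep} is at least $\zeta^2$. By the inequality of arithmetic and geometric means and $|\dot\ell|\le2/\eta$, it is also at least
\[
2\zeta^{3/2}|\dot\ell|^{1/2}\ge\sqrt{2\eta}\,\zeta^2|\dot\ell| .
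\]
So the last integral in~\eqref{layers} is at most $C/\sqrt\eta$, which proves~\eqref{pathwise}.

\textbf{Bounded noise with a given spectrum.} Let $f\ge0$ be even, integrable and almost everywhere continuous. We construct a centered continuous ergodic process with spectrum $f$ and amplitude at most $C(\int f)^{1/2}$. The construction is a wave-packet version of the standard random-frequency representation~\cite{Shinozuka}. We may assume that $\int f>0$.

Fix a real even Schwartz function $B$ whose Fourier transform $\hat B$ is supported in $[-1,1]$, with $\int\hat B^2d\omega=1$. Put
\[
\chi_T(\omega)=T\hat B(T\omega)^2,\qquad f_T(\omega)=\inf_{|\omega'-\omega|<1/T}f(\omega').
\]
The convolution $f_T*\chi_T$ is continuous and does not exceed $f$. As $T\to\infty$, $f_T$ increases to $f$ almost everywhere. Choose $T$ so that $I=\int f_T\ge\frac34\int f$.

Let $t_j$ be a stationary renewal sequence with spacings uniform on $[T,2T]$. Take independent frequencies $\omega_j$ with density $f_T/I$ and independent uniform phases $\vartheta_j$. The process
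\[
v^{(1)}_t=\sqrt{3I}\,\sum_jB\Big(\frac{t-t_j}T\Big)\cos[\omega_j(t-t_j)+\vartheta_j]
\]
is bounded by $C\sqrt I$, because the points $t_j$ are at least $T$ apart. The random phases make the packets centered and uncorrelated. Their density is $2/(3T)$, and the mean squared modulus of the Fourier transform of one packet is $(3T/2)\,f_T*\chi_T$. Hence $v^{(1)}$ has spectrum $f_T*\chi_T$.

The remainder $f-f_T*\chi_T$ satisfies the same assumptions as $f$, and its integral is at most $\frac14\int f$. We repeat the construction for it with independent random variables, and so on. The amplitude bounds form a geometric series, so $v=\sum_iv^{(i)}$ converges uniformly and has the required spectrum and amplitude. The marked renewal processes are independent and mixing, so $v$ is ergodic.

\section{Stationary solution of equations~\eqref{system}}\label{AppExist}

\textbf{Solution for $t\ge0$.} Take $\varepsilon$ and $v$ independent. Replace the lower limit in~\eqref{u} by zero, and in~\eqref{clock} truncate $u$ to $[-\rho,\rho]$. Between consecutive switches, $dM_r=-(1-2x_r)c_r\,dr$. There the equations form a Volterra system for $(\Lambda,u)$ with bounded Lipschitz nonlinearities, which has a unique solution. Since $c_t\le1$, the switches do not accumulate, and the solution exists for all $t\ge0$. By~\eqref{pathwise}, the truncation never acts.

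The solution up to time $t$ uses $\varepsilon$ only up to $\Lambda_t$. Thus $\Lambda_t$ is a bounded stopping time for the history of $\varepsilon$ enlarged by the whole of $v$. The switches of $\varepsilon$ form a unit Poisson process, so $J_t-\Lambda_t$ is a martingale by optional stopping.

\textbf{Time averaging.} We use the Krylov--Bogoliubov argument. Put $\Lambda_t=t$ for $t<0$. On the states $Z=(\varepsilon,L,\Lambda,v)$, define the shifts
\[
\Theta_tZ=\big(\varepsilon(\Lambda_t+\cdot),\,L(\Lambda_t+\cdot),\,\Lambda_{t+\cdot}-\Lambda_t,\,v_{t+\cdot}\big).
\]
They are continuous when $\varepsilon$ carries the Skorokhod topology and the other components carry locally uniform convergence. Let $P_T$ be the law of $\Theta_tZ$ averaged over $0\le t\le T$.

Under $P_T$, the law of $v$ is unchanged, and $\Lambda$ lies in the compact set of paths with slopes in $[c_*,1]$. For any functional $F\ge0$, the substitution $a=\Lambda_t$ gives
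\[
\int_0^TF[\varepsilon(\Lambda_t+\cdot)]\,dt\le\frac1{c_*}\int_0^TF[\varepsilon(a+\cdot)]\,da .
\]
So the law of $(\varepsilon,L)$ under $P_T$ is at most $1/c_*$ times the reference law. The family $P_T$ is therefore tight. Any limit point $P_\infty$ as $T\to\infty$ is shift invariant and obeys the same domination. In particular, all almost sure properties of $(\varepsilon,L)$, including~\eqref{L}, hold under $P_\infty$.

\textbf{Passage to the limit.} Let $\mathcal F_s$ be generated by the whole of $v$, and by $x$ and the increments of $\Lambda$ up to time $s$. These data determine $\ell_r$ for $r\le s$. Let $Y$ be a bounded continuous function of finitely many of the generating variables. For $t>s$, the identity
\begin{equation}\label{martingale}
\E\big[(J_t-J_s-\Lambda_t+\Lambda_s)\,Y\big]=0
\end{equation}
holds under $P_T$ up to an error that vanishes as $T\to\infty$. By stationarity, a switch at a given instant has $P_\infty$-probability zero. Hence the averaged expression is a $P_\infty$-almost surely continuous function of $Z$. It is uniformly integrable by the domination. So~\eqref{martingale} holds under $P_\infty$.

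Next, restrict the integral in~\eqref{u} to lags $\tau\le\tau_1$. With this restriction, both sides of Eq.~\eqref{clock}, integrated from $s$ to $t$, are $P_\infty$-almost surely continuous functions of $Z$. By the It\^o isometry and $|\psi|\le C/(1+\tau)$, the omitted part has mean square at most $C/\tau_1$. This holds both for the solution on $t\ge0$ and under $P_\infty$. Letting first $T\to\infty$ and then $\tau_1\to\infty$, we obtain Eqs.~\eqref{system} under $P_\infty$. By~\eqref{martingale}, $c_t$ is the switching rate conditioned on $\mathcal F_t$.

\textbf{Ergodicity and Eq.~\eqref{Palm}.} Decompose $P_\infty$ into ergodic components. An invariant event can be approximated by events that depend on a finite time window, and this window can be shifted into the past. So invariant events belong to every $\mathcal F_s$, up to null sets. It follows that the identities~\eqref{martingale}, of which countably many suffice, hold in almost every component. Since $v$ is ergodic, almost every component also gives $v$ its original law.

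All almost sure properties persist as well. These include Eqs.~\eqref{system} and the convergence of the empirical distribution of $L$ to its reference distribution. Fix one component with all these properties. For bounded continuous $\varphi$, the ergodic theorem gives $\Lambda_t/t\to n$ and
\[
\E[c_0\varphi(\ell_0)]=\lim_{t\to\infty}\frac1t\int_0^tc_r\varphi(\ell_r)\,dr
=\lim_{t\to\infty}\frac1t\int_0^{\Lambda_t}\varphi(L(a))\,da=n\langle\varphi(L)\rangle .
\]
This is an equality of measures, so it extends to bounded measurable $\varphi$.

\section{Proof of the lower bound~\eqref{lower}}\label{AppLower}

\textbf{A band-limited test function.} Put
\[
z=\sqrt{\Gamma/\Omega}\ge1,\qquad t_0=(\Gamma\Omega)^{-1/2},\qquad R=8z^2t_0,
\]
so that $\Gamma t_0=z$ and $\Omega t_0=1/z$. Define
\begin{equation}
g(t)=\Big(\frac{\sin\xi}{\xi}\Big)^4,\qquad
\xi^2=\frac{\Omega^2}{16}(t^2+2Rt)=\frac t{t_0}\Big(1+\frac t{2R}\Big).
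\end{equation}
Functions of this form are familiar from the Kaiser window of signal processing. Since $\sin\xi/\xi$ is an entire function of $\xi^2$, the function $g$ is entire, of exponential type $\Omega$. On the real axis it is non-negative and symmetric about $t=-R$.

For $-2R\le t\le0$, $\xi$ is imaginary and $|\xi|\le2z$, so $g\le e^{8z}$. For $t>0$, we have $g\le\min(1,t_0^2/t^2)$. For $0\le t\le t_0$, we have $g\ge1-2\xi^2/3\ge1-4t/(3t_0)$, so the integral of $g$ over $[0,3t_0/4]$ is at least $3t_0/8$. Consequently,
\begin{equation}\label{g}
\int_{-\infty}^\infty g\,dt\le20z^2e^{8z}t_0,\qquad
\int_{t_0/8}^{8t_0}g\,dt\ge\frac{t_0}4,\qquad
\int_{8t_0}^\infty g\,dt\le\frac{t_0}8 .
\end{equation}
By the Paley--Wiener theorem, the Fourier transform of $g$ vanishes for $|\omega|>\Omega$. Its modulus is at most $\int g$. Therefore the variable $Y=\int g(t)x_t\,dt$ satisfies
\begin{equation}\label{varupper}
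\mathrm{Var}\,Y\le400\,z^4e^{16z}t_0^2\,W(\Omega).
\end{equation}

\textbf{Two continuations of the past.} Condition on the history up to time zero. Up to a sign and an additive constant, $Y$ then equals $Y'=\int_0^\infty g(t)|x_t-x_0|\,dt$. Let $p$ be the conditional probability of at least one switch in $(0,t_0/8]$.

Since the rate is at most $\Gamma$, the conditional probability of no switch during a time $8t_0$ after any stopping time is at least $e^{-8z}$. Consider two events.

1. There is no switch in $(0,8t_0]$. This event has conditional probability at least $e^{-8z}$. On it, $Y'\le t_0/8$ by~\eqref{g}.

2. There is exactly one switch in $(0,8t_0]$, and it occurs by time $t_0/8$. This event has conditional probability at least $p\,e^{-8z}$. On it, $Y'\ge t_0/4$.

The conditional variance of $Y$ is thus at least $\frac12p\,e^{-8z}(t_0/8)^2$. Averaging over the past gives
\begin{equation}\label{varlower}
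\mathrm{Var}\,Y\ge\frac{t_0^2}{128}\,e^{-8z}\,\E p .
\end{equation}

\textbf{Probability of an early switch.} For $0\le t\le t_0/8$,
\[
\E p\ge P(x_t\ne x_0)=2[K(0)-K(t)].
\]
Average this inequality over $t$ and use the spectral representation of $K$. A frequency $\omega$ enters with the non-negative weight $2(1-\sin s/s)$, where $s=|\omega|t_0/8$. For $|\omega|>\Omega$ we have $s>1/(8z)$, and this weight is at least $\frac27(8z)^{-2}$. Hence
\[
\E p\ge\frac{K(0)-W(\Omega)}{224\,z^2}.
\]
Combining this with~\eqref{varupper} and~\eqref{varlower}, we get
\[
W(\Omega)\ge C^{-1}z^{-6}e^{-24z}\,[K(0)-W(\Omega)].
\]
Since $z^6\le Ce^z$, Eq.~\eqref{lower} follows.

\begin{thebibliography}{99}

\bibitem{IKM} F.~M. Izrailev, A.~A. Krokhin, and N.~M. Makarov, Anomalous localization in low-dimensional systems with correlated disorder, Phys. Rep. \textbf{512}, 125 (2012).

\bibitem{Torquato} S. Torquato, Hyperuniform states of matter, Phys. Rep. \textbf{745}, 1 (2018).

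\bibitem{McMillan} B. McMillan, History of a problem, J. Soc. Indust. Appl. Math. \textbf{3}, 119 (1955).

\bibitem{Galerne} B. Galerne and R. Lachi\`eze-Rey, Random measurable sets and covariogram realizability problems, Adv. Appl. Probab. \textbf{47}, 611 (2015).

\bibitem{Emery} X. Emery and C. Lantu\'ejoul, On the compatibility between the spatial moments and the codomain of a real random field, arXiv:2602.03740.

\bibitem{BSW} A. Borichev, M. Sodin, and B. Weiss, Spectra of stationary processes on $\mathbb Z$, arXiv:1701.03407.

\bibitem{Izrailev} F.~M. Izrailev, A.~A. Krokhin, N.~M. Makarov, S.~S. Melnyk, O.~V. Usatenko, and V.~A. Yampol'skii, Memory function versus binary correlator in additive Markov chains, arXiv:cond-mat/0610387.

\bibitem{Signum} S.~S. Apostolov, F.~M. Izrailev, N.~M. Makarov, Z.~A. Mayzelis, S.~S. Melnyk, and O.~V. Usatenko, Signum function method for generation of correlated dichotomic chains, arXiv:0711.1915.

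\bibitem{Chen} D. Chen and S. Torquato, Designing disordered hyperuniform two-phase materials with novel physical properties, arXiv:1709.09997.

\bibitem{LR} R. Lachi\`eze-Rey, Hyperuniform random measures, transport and rigidity, arXiv:2510.18392.

\bibitem{Lotz} L. Lotz and M.~A. Klatt, Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity, arXiv:2605.22803.

\bibitem{Source} S.~S. Apostolov, O.~V. Usatenko, V.~A. Yampol'skii, S.~S. Melnyk, P. Grigolini, and A. Krokhin, Random telegraph processes with non-local memory, arXiv:2402.11038.

\bibitem{DD} I. Daubechies and R. DeVore, Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order, Ann. of Math. \textbf{158}, 679 (2003).

\bibitem{Gunturk} C.~S. G\"unt\"urk, One-bit sigma-delta quantization with exponential accuracy, Comm. Pure Appl. Math. \textbf{56}, 1608 (2003).

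\bibitem{Bremaud} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics} (Springer, New York, 1981).

\bibitem{GK} A.~A. Gushchin and U. K\"uchler, On stationary solutions of delay differential equations driven by a L\'evy process, Stochastic Process. Appl. \textbf{88}, 195 (2000).

\bibitem{Shinozuka} M. Shinozuka, Simulation of multivariate and multidimensional random processes, J. Acoust. Soc. Am. \textbf{49}, 357 (1971).

\end{thebibliography}

\end{document}
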